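\documentclass[a4paper, oneside]{article}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\abs}[1]{{\left\vert #1 \right\vert}}
\newcommand{\marked}{\mathcal{G}}

\begin{document}

\title{Distinguished sequences and the isomorphism problem for finitely generated simple complete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study groups of homeomorphisms of the Cantor set that are obtained from Thompson's group $V$ by distinguishing countably many binary sequences. We prove that an isomorphism between two of these groups must preserve the distinguished sequences, and that it is therefore an inner automorphism. It follows that isomorphism of finitely generated simple groups without outer automorphisms is a universal countable Borel equivalence relation. This confirms a conjecture of Thomas on complete groups and determines the complexity of the isomorphism problem for finitely generated simple groups.
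\end{abstract}

\noindent\textbf{Keywords:} Thompson's group $V$, simple groups, complete groups, prefix codes, countable Borel equivalence relations

\section{Introduction}

Finitely generated groups form a standard Borel space, on which isomorphism is a countable Borel equivalence relation. Thomas and Velickovic~\cite{TV99} proved that this relation is universal, that is, as complicated as such a relation can be. One may ask whether the classification becomes easier for groups with little internal structure. Two basic test cases are the simple groups and the \emph{complete} groups, which are the groups with trivial center and no outer automorphisms.

Using topological full groups of minimal subshifts, Thomas showed that isomorphism is not smooth on finitely generated simple amenable groups~\cite{Tho13} or on finitely generated complete groups~\cite{Tho19}. He conjectured that it is universal on the latter class (Conjecture~1.2 of~\cite{Tho19}, also discussed in~\cite{DKPS}). We do not know of an earlier lower bound beyond non-smoothness for either simple or complete groups.

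Here we settle both cases at once. To every subset $x$ of the free group of rank two we attach a finitely generated group $G_x$ which is simple and complete, and we show that $G_x$ and $G_{x'}$ are isomorphic exactly when $x'$ is a translate of $x$. As a consequence, isomorphism is universal already on the groups that have both properties.

The method comes from Kopra's work on cellular automata on beta-shifts~\cite{Kop20}. A non-sofic beta-shift contains a distinguished aperiodic sequence, the expansion of one. By deleting and repeating blocks, Kopra shows that every surjective cellular automaton preserves this sequence up to a shift (Proposition~4.1 there). When every word of the language occurs in the sequence, he concludes that the automaton is a shift (Theorem~4.2 there). We carry out these two steps for a homeomorphism that conjugates $G_x$ to $G_{x'}$. The first step tells the groups apart and the second rules out outer automorphisms. Since our homeomorphisms are not sliding block codes, two changes are needed. The distinguished sequences are recognized by their groups of germs instead of by lexicographic maximality, and the words are distributed among countably many sequences instead of one.

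Several other ingredients are known. Groups of Thompson type were associated to beta-shifts by Matsumoto and Matui~\cite{MM14}. Enlarging $V$ by new germs is the idea behind R\"over's group~\cite{Rov99} and the finite germ extensions of~\cite{BHM}. Rubin's theorem is combined with groups of germs in~\cite{BL10}, and it is the starting point of the description of the automorphisms of $V$ in~\cite{BCMNO}. Our way of letting the free group act on addresses is familiar from~\cite{BS13} and resembles the coding of Clemens~\cite{Cle09}.

\section{Preliminaries}

This section fixes notation and collects the results that we quote. We refer to~\cite{CFP96} for Thompson's groups and to~\cite{DJK94} for countable Borel equivalence relations.

Let $\N=\{0,1,2,\dots\}$ and let $\Omega=\{0,1\}^\N$ be the Cantor set. All words are finite and binary. The length of a word $u$ is $\abs{u}$, and $u\Omega$ is the \emph{cylinder} of sequences that begin with $u$. For $z\in\Omega$ we write $z[i,j]=z[i]\cdots z[j]$, which is empty if $j<i$. A \emph{prefix code} is a set of words none of which is a prefix of another. A nonempty word is \emph{primitive} if it is not a proper power. Two sequences are \emph{tail equivalent} if they can be written as $uz$ and $u'z$ with $z\in\Omega$.

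A homeomorphism of $\Omega$ is \emph{supported in} a set $B$ if it fixes every point outside $B$. Products of homeomorphisms are compositions, and $[f,g]=fgf^{-1}g^{-1}$. If $G$ is a group of homeomorphisms, its \emph{group of germs} at $z$ is the stabilizer of $z$ modulo the elements that are the identity near $z$.

\begin{definition}
A \emph{prefix replacement} is a map $u\Omega\to u'\Omega$ of the form $uz\mapsto u'z$. A map is \emph{tame} at a point if it agrees with a prefix replacement near that point, and it is tame on a set if it is tame at all points of the set. \emph{Thompson's group} $V$ consists of the homeomorphisms of $\Omega$ that are tame on $\Omega$.
\end{definition}

The group $V$ is infinite, finitely generated and simple~\cite{CFP96}. We also need two standard facts.

\begin{lemma}\label{Vfacts}
\begin{enumerate}
\item Every tame homeomorphism between two proper clopen subsets of $\Omega$ extends to an element of $V$. In particular the orbits of $V$ are the tail equivalence classes.
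\item The group of germs of $V$ at $z$ is trivial unless $z$ is eventually periodic. If $c$ is primitive, the group of germs at $c^\infty$ is infinite cyclic and is generated by the germ of $z\mapsto cz$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, cut the two complements into the same number of cylinders and match them by prefix replacements. For the second, the germ of a prefix replacement $u\Omega\to u'\Omega$ at a fixed point is determined by $\abs{u'}-\abs{u}$. This number can be nonzero only at an eventually periodic point, and at $c^\infty$ its possible values are the multiples of $\abs{c}$.
\end{proof}

A group $G$ of homeomorphisms of $\Omega$ is \emph{locally dense} if the following holds for every open set $U$ and every $z\in U$: the closure of the orbit of $z$ under the elements of $G$ supported in $U$ contains a neighborhood of $z$. Every group containing $V$ is locally dense, because the elements of $V$ supported in a cylinder form a copy of $V$ with dense orbits in that cylinder. The next theorem is a special case of a result of~\cite{Rub89}; see also~\cite{BEM}.

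\begin{theorem}[Rubin]\label{rubin}
Let $G$ and $G'$ be locally dense groups of homeomorphisms of $\Omega$. Every isomorphism $G\to G'$ is of the form $\gamma\mapsto h\gamma h^{-1}$ for some homeomorphism $h$ of $\Omega$.
\end{theorem}

\begin{definition}
Let $E$ and $E'$ be equivalence relations on standard Borel spaces. A \emph{Borel reduction} of $E$ to $E'$ is a Borel map $\theta$ such that $x\mathrel{E}x'$ holds if and only if $\theta(x)\mathrel{E'}\theta(x')$. A relation is \emph{smooth} if it has a Borel reduction to equality on $\Omega$. A Borel equivalence relation is \emph{countable} if its classes are countable. It is then called \emph{universal} if every countable Borel equivalence relation has a Borel reduction to it.
\end{definition}

Let $F$ be the free group of rank two. It acts on $\{0,1\}^F$ by $(gx)(k)=x(g^{-1}k)$. The following is due to Dougherty, Jackson and Kechris~\cite{DJK94}.

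\begin{theorem}\label{djk}
The orbit equivalence relation of $F$ on $\{0,1\}^F$ is a universal countable Borel equivalence relation.
\end{theorem}

A group with a list of $m$ generators is identified with its set of relations, which is a normal subgroup of the free group $F_m$. These subgroups form a closed set $\marked_m\subseteq\{0,1\}^{F_m}$, and $\marked=\bigsqcup_m\marked_m$ is the space of finitely generated groups. Isomorphism is a countable Borel equivalence relation on $\marked$~\cite{Cha00,TV99}. The simple groups and the complete groups form Borel subsets of $\marked$, since both properties can be expressed by quantifying over finite tuples of words in the generators.

\section{Groups given by prefix codes}

Throughout this section $Y$ is an infinite prefix code all of whose words begin with $1$. Its \emph{boundary} is
\[K(Y)=\{z\in\Omega\mid\mbox{every prefix of $z$ is a prefix of a word of $Y$}\}.\]
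This set is disjoint from all the cylinders $u\Omega$ with $u\in Y$, but every neighborhood of a point of $K(Y)$ contains one of them.

Fix five distinct words $b_1,\dots,b_5$ of length $3$. For $\rho$ in the alternating group $A_5$ define $\tau(\rho):\Omega\to\Omega$ by
\[\tau(\rho)(ub_iz)=ub_{\rho(i)}z\qquad(u\in Y,\ 1\leq i\leq5,\ z\in\Omega)\]
and let it fix all other points. The first $n$ symbols of the image depend only on the first $n+2$ symbols of the argument, so $\tau$ is an action of $A_5$ by homeomorphisms supported in $1\Omega$. Each $\tau(\rho)$ fixes $K(Y)$ pointwise. It is tame outside $K(Y)$, because a point outside $K(Y)$ has a neighborhood that either lies in one cylinder $u\Omega$ with $u\in Y$ or misses all of them.

\begin{definition}
The group $G(Y)$ is the group generated by $V$ and $\tau(A_5)$.
\end{definition}

This group is finitely generated. Its simplicity follows from the classical double commutator argument, see e.g.~\cite{Eps70}.

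\begin{proposition}\label{simple}
The group $G(Y)$ is simple.
\end{proposition}
\begin{proof}
Let $H$ be a normal subgroup containing an element $\gamma\neq1$, and choose a cylinder $B$ with $\gamma(B)\cap B=\emptyset$. Let $v_1,v_2\in V$ be noncommuting elements supported in $B$. The element $[v_1,\gamma]\in H$ is the product of $v_1$ and an element supported in $\gamma(B)$. Thus $[v_1,v_2]=[[v_1,\gamma],v_2]\in H$, and since $V$ is simple we get $V\subseteq H$.

The quotient $G(Y)/H$ is therefore generated by the image of $\tau(A_5)$. Let $v\in V$ exchange $0z$ and $1z$ for all $z$. The groups $\tau(A_5)$ and $v\tau(A_5)v^{-1}$ commute, because they are supported in $1\Omega$ and $0\Omega$, and they have the same image in $G(Y)/H$. This image is an abelian quotient of $A_5$, so it is trivial.
\end{proof}

Let $w$ be a nonempty prefix of a point of $K(Y)$. No word of $Y$ is a prefix of $w$, so $w\Omega$ is invariant under $\tau(A_5)$. We write $\tau_w(\rho)$ for the homeomorphism that equals $\tau(\rho)$ on $w\Omega$ and is the identity elsewhere.

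\begin{lemma}\label{restrict}
All the maps $\tau_w(\rho)$ belong to $G(Y)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Vfacts} there is $v\in V$ which is the identity on $w\Omega$ and equals $z\mapsto0z$ on $1\Omega\setminus w\Omega$. Now $\tau(\rho)$ is the product of $\tau_w(\rho)$ and a map supported in $1\Omega\setminus w\Omega$, while $v\tau(\rho')v^{-1}$ is the product of $\tau_w(\rho')$ and a map supported in $0\Omega$. Hence
\[[\tau(\rho),v\tau(\rho')v^{-1}]=\tau_w([\rho,\rho']),\]
and $A_5$ is generated by its commutators.
\end{proof}

The next proposition says that membership in $G(Y)$ can be checked locally.

\begin{proposition}\label{full}
Let $h$ be a homeomorphism of $\Omega$ that agrees near every point with some element of $G(Y)$. Then $h\in G(Y)$.
\end{proposition}
\begin{proof}
We claim that every $\gamma\in G(Y)$ has the following property: for every clopen set $B$ there is $\delta\in G(Y)$ supported in $B$ such that $\gamma\delta^{-1}$ is tame on $B$.

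For $\gamma\in V$ take $\delta=1$. For $\gamma=\tau(\rho)$, cut $B$ into cylinders $w\Omega$ with $w$ nonempty, and let $\delta$ be the product of the maps $\tau_w(\rho)$ over those cylinders that meet $K(Y)$. By Lemma~\ref{restrict} we have $\delta\in G(Y)$. The map $\gamma\delta^{-1}$ is the identity on these cylinders, and on the others it equals $\gamma$, which is tame there.

It remains to show that the property passes from $\gamma_1$ and $\gamma_2$ to $\gamma=\gamma_2\gamma_1$. If $B=\Omega$ we may take $\delta=\gamma$, so let $B\neq\Omega$. Choose $\delta_1$ for $\gamma_1$ and $B$, and choose $\delta_2$ for $\gamma_2$ and $B'=\gamma_1(B)$. The restriction of $\gamma_1\delta_1^{-1}$ to $B$ is a tame homeomorphism onto $B'$, so it extends to some $v\in V$. The element $\delta=v^{-1}\delta_2v\delta_1$ is supported in $B$. Since $v^{-1}\delta_2^{-1}v$ preserves $B$, on $B$ we have
\[\gamma\delta^{-1}=\gamma_2(\gamma_1\delta_1^{-1})v^{-1}\delta_2^{-1}v=(\gamma_2\delta_2^{-1})v,\]
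and this map is tame on $B$. The claim follows.

By compactness there is a partition of $\Omega$ into clopen sets $B_1,\dots,B_n$ such that $h$ agrees on $B_i$ with some $\gamma_i\in G(Y)$. Choose $\delta_i$ for $\gamma_i$ and $B_i$. Then $h(\delta_1\cdots\delta_n)^{-1}$ is tame on every $B_i$, so it belongs to $V$.
\end{proof}

\begin{definition}
A point of $\Omega$ is \emph{singular} for $G(Y)$ if it is tail equivalent to a point of $K(Y)$. Otherwise it is \emph{regular}.
\end{definition}

\begin{lemma}\label{germs}
At a regular point every element of $G(Y)$ is tame, and the group of germs of $G(Y)$ is that of $V$. At a singular point the group of germs of $G(Y)$ is nonabelian. Consequently, a homeomorphism that conjugates $G(Y)$ onto $G(Y')$ maps regular points to regular points and singular points to singular points.
\end{lemma}
\begin{proof}
At a regular point every generator is tame, so it maps this point to a tail equivalent point, which is again regular. The first claim follows by induction on word length and by Lemma~\ref{Vfacts}. If $z\in K(Y)$, then $\tau(A_5)$ fixes $z$ and acts faithfully on a cylinder inside any given neighborhood of $z$. Thus $A_5$ embeds in the group of germs at $z$, and conjugation by $V$ gives the same at every singular point. The last claim holds because the groups of germs of $V$ are abelian.
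\end{proof}

\section{Isomorphisms and distinguished sequences}

We now define the groups $G_x$ and find all isomorphisms between them. The codes that we use are assembled from the prefix codes
\[Y(e)=\{e[0,n-1]b\mid n\in\N,\ b\in\{0,1\},\ b\neq e[n]\}\qquad(e\in\Omega).\]
The boundary of $Y(e)$, defined by the same formula as above, consists of the single point $e$. When $e$ is the expansion of one in a base $1<\beta<2$, the words with $b<e[n]$ form the usual code of the beta-shift~\cite{Bla89}.

Let $w_0,w_1,\dots$ be an enumeration of the set $W$ of words that begin and end with $1$, and let $g_1,g_2,\dots$ be an enumeration of $F$. Fix an injection $\nu:\N\times\{0,1\}^*\to\N$.

\begin{definition}
For $j\in\N$ and $y\in\{0,1\}^F$ the \emph{distinguished sequence} $e_{j,y}$ is
\[e_{j,y}=w_j0^{n_1}w_j0^{n_2}w_j0^{n_3}\cdots,\qquad\mbox{where } n_i=2^{\nu(j,\,y(g_1)\cdots y(g_i))}.\]
The numbers $n_i$ are its \emph{gaps}.
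\end{definition}

The gaps are distinct, so they tend to infinity. We first check that a distinguished sequence cannot be turned into another one by substituting words for its blocks.

\begin{lemma}\label{gaps}
Let $n_i$ be the gaps of $e_{j,y}$, let $u$ be a word, let $c$ be a primitive word, and let $m,k$ be such that $n_i>m$ for all $i\geq k$. Suppose that
\[\zeta=uc^{n_k-m}uc^{n_{k+1}-m}uc^{n_{k+2}-m}\cdots\]
is tail equivalent to $e_{j',y'}$. Then $c=0$, $(j',y')=(j,y)$ and $u=0^aw_j0^b$ for some $a,b\in\N$.
\end{lemma}
\begin{proof}
Let $n_i'$ be the gaps of $e_{j',y'}$. A subword of fixed length that occurs far enough to the right in $e_{j',y'}$ contains at most $\abs{w_{j'}}$ ones. Every power of $c$ occurs arbitrarily far to the right, so $c$ contains no ones and $c=0$. Since $\zeta$ contains infinitely many ones, $u=0^aw0^b$ with $w\in W$. With $t=a+b-m$ we get
\[\zeta=0^aw0^{n_k+t}w0^{n_{k+1}+t}\cdots.\]
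Far enough to the right, in both $\zeta$ and $e_{j',y'}$, the maximal runs of zeros longer than $\abs{w}+\abs{w_{j'}}$ are exactly the displayed ones. Hence $w=w_{j'}$, and there is an integer $s$ such that $n_i+t=n'_{i+s}$ for all large $i$. Two different powers of two, one of which is $n_i$, differ by at least $n_i/2$. Therefore $t=0$. Now the injectivity of $\nu$ gives $j'=j$, $s=0$ and $y'(g_1)\cdots y'(g_i)=y(g_1)\cdots y(g_i)$ for all large $i$.
\end{proof}

Next we give every element of $F$ an address. Let $S$ consist of two free generators of $F$ and their inverses, and let $*$ be an extra symbol. Choose five distinct words $\lambda(s)$, $s\in S\cup\{*\}$, that have length $4$ and begin with $1$. If $g=s_1\cdots s_n$ in reduced form, put
\[\kappa(g)=\lambda(s_1)\cdots\lambda(s_n)\lambda(*).\]
Let $\Lambda\subseteq\Omega$ be the closed set of all sequences $\lambda(s_1)\lambda(s_2)\cdots$, where $s_1s_2\cdots$ is an infinite reduced word over $S$.

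\begin{definition}
For $x\in\{0,1\}^F$ let
\[Y_x=\bigcup_{g\in F,\ j\in\N}\kappa(g)\,1^j0\,Y(e_{j,g^{-1}x})\]
and $G_x=G(Y_x)$. We write $\tau_x$ for the corresponding action of $A_5$.
\end{definition}

The words $\kappa(g)1^j0$ form a prefix code, so $Y_x$ is an infinite prefix code of words beginning with $1$. Reading a sequence from left to right, we see that $K(Y_x)$ consists of the points $\kappa(g)1^j0\,e_{j,g^{-1}x}$, the points $\kappa(g)1^\infty$ and the points of $\Lambda$. None of these ends in $0^\infty$, so $0^\infty$ is regular for $G_x$.

\begin{lemma}\label{equivariant}
We have $G_{gx}=G_x$ for all $g\in F$ and $x\in\{0,1\}^F$.
\end{lemma}
\begin{proof}
Let $s\in S$. Consider the following prefix replacements, where $s'\in S\cup\{*\}$:
\[\lambda(s')z\mapsto\lambda(s)\lambda(s')z\quad(s'\neq s^{-1}),\qquad\lambda(s^{-1})\lambda(s')z\mapsto\lambda(s')z\quad(s'\neq s).\]
Their domains are disjoint subsets of $1\Omega$, and so are their ranges. Thus they extend to some $v_s\in V$, and $v_s(\kappa(g)z)=\kappa(sg)z$ for all $g\in F$ and $z\in\Omega$. Since $(sg)^{-1}(sx)=g^{-1}x$, the words that follow $\kappa(g)$ in $Y_x$ are the same as those that follow $\kappa(sg)$ in $Y_{sx}$. Hence $v_s\tau_x(\rho)v_s^{-1}=\tau_{sx}(\rho)$ for all $\rho\in A_5$, and so $G_{sx}=G_x$.
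\end{proof}

\begin{lemma}\label{pump}
Let $\zeta$ be singular for $G_x$, and suppose that $\zeta$ contains every power of a nonempty word $c$ for which $c^\infty$ is regular. Then $\zeta$ is tail equivalent to $e_{j,g^{-1}x}$ for some $j\in\N$ and $g\in F$.
\end{lemma}
\begin{proof}
Otherwise $\zeta$ is tail equivalent to $1^\infty$ or to some $\xi\in\Lambda$. In the first case $c^\infty=1^\infty$, which is singular. In the second case $\xi$ contains every power of $c$. Removing the first four symbols maps $\Lambda$ into itself. So for some $i\leq3$, the sequence obtained from $c^\infty$ by removing $i$ symbols has arbitrarily long prefixes in common with points of $\Lambda$. Since $\Lambda$ is closed, this sequence lies in $\Lambda$, and again $c^\infty$ is singular.
\end{proof}

The following proposition corresponds to Proposition~4.1 of~\cite{Kop20}. Its proof shows that deleting or repeating a zero in a long gap deletes or repeats one fixed block in the image. This determines the images of the distinguished sequences.

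\begin{proposition}\label{pinned}
Let $h$ be a homeomorphism of $\Omega$ such that $hG_xh^{-1}=G_{x'}$. Then $x'$ is in the $F$-orbit of $x$. Moreover, after composing $h$ on the left with an element of $V$, we have $h(0^\infty)=0^\infty$, and there are $N\in\N$ and a function $a:W\to\N$ such that
\[h(0^Nw0^\infty)=0^{a(w)}w0^\infty\qquad\mbox{for all }w\in W.\]
\end{proposition}
\begin{proof}
By Lemmas~\ref{Vfacts} and~\ref{germs}, the point $h(0^\infty)$ is regular for $G_{x'}$ and has an infinite cyclic group of germs, so it is eventually periodic. After composing $h$ with an element of $V$ we may assume that $h(0^\infty)=c^\infty$ with $c$ primitive.

Conjugation by $h$ takes the generator $z\mapsto0z$ of the group of germs at $0^\infty$ to the germ of $z\mapsto cz$ or to its inverse. In the latter case there is $N$ such that $h(z)=c\,h(0z)$ for all $z\in0^N\Omega$. Iterating this gives $h(z)=c^\infty$ on all of $0^N\Omega$, which is impossible. Hence there is $N\geq1$ such that
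\begin{equation}\label{zero}
h(0z)=c\,h(z)\qquad\mbox{for all }z\in0^N\Omega.
\end{equation}

Fix $j\in\N$ and write $w=w_j$. Choose $v\in V$ with $v(z)=0^Nwz$ for $z\in0\Omega$. The element $\gamma=hvh^{-1}\in G_{x'}$ is tame at the regular point $c^\infty$. Thus there are $M\geq1$ and a word $u$ such that $\gamma(c^Mz)=uz$ for all $z\in\Omega$. Together with~\eqref{zero} this yields
\begin{equation}\label{word}
h(0^Nw0^Mz)=\gamma(h(0^Mz))=\gamma(c^Mh(z))=u\,h(z)\qquad\mbox{for all }z\in0^N\Omega.
\end{equation}

Let $n_i$ be the gaps of $e_{j,x}$, let $m=M+N$, and choose $k$ so that $n_i>m$ for $i\geq k$. For $i\geq k$ put $z_i=0^Nw0^{n_i}w0^{n_{i+1}}\cdots$. Then $z_i=0^Nw0^M0^{n_i-m}z_{i+1}$ and $z_{i+1}\in0^N\Omega$. By~\eqref{word} and~\eqref{zero} we have $h(z_i)=uc^{n_i-m}h(z_{i+1})$, and therefore
\[h(z_k)=uc^{n_k-m}uc^{n_{k+1}-m}uc^{n_{k+2}-m}\cdots.\]

The point $z_k$ is tail equivalent to $e_{j,x}$, so it is singular for $G_x$. By Lemma~\ref{germs} the point $h(z_k)$ is singular for $G_{x'}$. It contains every power of $c$, and $c^\infty$ is regular. By Lemma~\ref{pump} it is tail equivalent to $e_{j',g^{-1}x'}$ for some $j'$ and $g$. Now Lemma~\ref{gaps} shows that $c=0$, that $g^{-1}x'=x$, and that $u=0^aw0^b$ for some $a,b\in\N$. Finally, \eqref{word} with $z=0^\infty$ gives $h(0^Nw0^\infty)=0^aw0^\infty$. The number $N$ did not depend on $j$, so the proof is complete.
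\end{proof}

Every word occurs in some distinguished sequence. As in Theorem~4.2 of~\cite{Kop20}, this leaves no freedom for $h$.

\begin{theorem}\label{rigid}
The groups $G_x$ and $G_{x'}$ are isomorphic if and only if $x$ and $x'$ are in the same $F$-orbit. In that case they are equal, and every isomorphism between them is an inner automorphism.
\end{theorem}
\begin{proof}
If $x$ and $x'$ are in the same orbit, then $G_x=G_{x'}$ by Lemma~\ref{equivariant}. Conversely, by Theorem~\ref{rubin} any isomorphism $G_x\to G_{x'}$ is conjugation by a homeomorphism $h$. By Proposition~\ref{pinned} the points $x$ and $x'$ are in the same orbit, so $G_x=G_{x'}$. We have to show that $h\in G_x$. Since $V\subseteq G_x$, we may assume that $h$ is normalized as in that proposition.

The compact set $h(0^N1\Omega)$ does not contain $0^\infty=h(0^\infty)$, so the function $a$ takes only finitely many values. For each such value $p$ the set
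\[\{z\in1\Omega\mid h(0^Nz)=0^pz\}\]
is closed. Together these sets contain all the points $w0^\infty$ with $w\in W$, which are dense in $1\Omega$. Hence they cover $1\Omega$, and one of them has nonempty interior. Thus $h$ is tame on some nonempty open set $U$.

Given $z\in\Omega$, choose $v\in V$ with $v(z)\in U$ and write
\[h=(hv^{-1}h^{-1})(hv).\]
The first factor belongs to $G_x$. The second is tame at $z$, so near $z$ it agrees with an element of $V$. Therefore $h$ agrees near every point with an element of $G_x$, and $h\in G_x$ by Proposition~\ref{full}.
\end{proof}

\section{Classification of simple complete groups}

We can now determine the complexity of the two classification problems from the introduction.

\begin{theorem}\label{main}
Isomorphism of finitely generated groups that are both simple and complete is a universal countable Borel equivalence relation. In particular, isomorphism is universal on the finitely generated simple groups and on the finitely generated complete groups.
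\end{theorem}
\begin{proof}
Each $G_x$ is nonabelian, and it is simple by Proposition~\ref{simple}, so its center is trivial. By Theorem~\ref{rigid} it has no outer automorphisms. Hence it is complete.

Fix finite generating lists of $V$ and $A_5$, of total length $m$. Through $\tau_x$ they give a list of generators of $G_x$, and so a point $\theta(x)\in\marked_m$. Whether a given word belongs to $Y_x$ depends on only finitely many coordinates of $x$. It follows that $(x,z)\mapsto\tau_x(\rho)(z)$ is continuous for every $\rho\in A_5$. For each element of $F_m$, the set of $x$ for which it is a relation of $G_x$ is therefore closed, and so $\theta$ is a Borel map.

By Theorem~\ref{rigid}, $\theta$ is a Borel reduction of the orbit equivalence relation on $\{0,1\}^F$ to isomorphism of simple complete groups. The claim now follows from Theorem~\ref{djk}.
\end{proof}

The following example explains why the points with nontrivial stabilizer in $\{0,1\}^F$ do not spoil completeness.

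\begin{example}
Suppose that $g=s_1\cdots s_n\neq1$ fixes $x$. In a coding by subshifts such as that of~\cite{Cle09}, a symmetry of this kind becomes an automorphism of the coded object. Here it is realized by the homeomorphism $v_{s_1}\cdots v_{s_n}$ from the proof of Lemma~\ref{equivariant}. This map permutes the addresses and commutes with $\tau_x(A_5)$, but it belongs to $V$, so the automorphism that it induces is inner. On the other hand, the homeomorphism that exchanges the symbols $0$ and $1$ in all coordinates normalizes $V$ and is nowhere tame. By Theorem~\ref{rigid} and Lemma~\ref{germs} it does not normalize any $G_x$.
\end{example}

Our construction depends on realizing the generators of $F$ inside the groups themselves, and every $G_x$ contains nonabelian free subgroups. So Theorem~\ref{main} says nothing about the amenable groups considered in~\cite{Tho13}.

\begin{problem}
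Determine whether isomorphism of finitely generated simple amenable groups is a universal countable Borel equivalence relation.
\end{problem}

\end{document}
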